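\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bk}{\boldsymbol{k}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Regularization of $p$-adic String Amplitudes]{A Short Proof of the Regularization Theorem for $p$-adic String Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bocardo-Gaspar, Garc\'{\i}a-Compe\'{a}n and Z\'{u}\~{n}iga-Galindo: the $p$-adic Koba-Nielsen integral converges on a non-empty open set and continues to a rational function with explicit possible poles. One affine substitution and one reduction modulo $p$ give a recursion with positive coefficients. Rationality, the poles and the exact domain of absolute convergence are all read off from it. The proof uses no sectors, no coordinates at infinity and no resolution of singularities.
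\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to derive the basic analytic properties of the $p$-adic open string tree amplitudes from a single elementary recursion. These amplitudes go back to Volovich \cite{Vol} and to Freund and Olson \cite{F-O}. Their $N$-point versions were computed by Brekke, Freund, Olson and Witten \cite{BFOW} and by Frampton and Okada \cite{Fra-Oka}, who expressed them through Feynman rules. Lerner and Missarov \cite{L-M} computed them recursively by means of hierarchies. As is pointed out in \cite{BGZ}, this early literature left aside the convergence of the integrals.

Let $N\geq4$ and $D=N(N-3)/2$. The \textit{$p$-adic open string $N$-point zeta function} is
\begin{equation}\label{Zeta}
Z^{(N)}(\bs)=\int\limits_{\Qp^{N-3}}\ \prod_{i=2}^{N-2}|x_i|_p^{s_{1i}}|1-x_i|_p^{s_{(N-1)i}}\prod_{2\leq i<j\leq N-2}|x_i-x_j|_p^{s_{ij}}\ \prod_{i=2}^{N-2}dx_i,
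\end{equation}
where $\bs=(s_{ij})\in\mathbb{C}^D$ and $s_{ij}=s_{ji}$. The amplitude of $N$ tachyons with momenta $\bk_1,\ldots,\bk_N$ corresponds to $s_{ij}=\bk_i\bk_j$. Bocardo-Gaspar, Garc\'{\i}a-Compe\'{a}n and Z\'{u}\~{n}iga-Galindo proved in \cite[Theorem 1]{BGZ} that (\ref{Zeta}) is holomorphic on a non-empty domain defined by linear inequalities. They also proved that it extends to a rational function of the $p^{-s_{ij}}$, that the real parts of its poles lie on the corresponding hyperplanes, and that the integral diverges when all $\re(s_{ij})\geq0$. Theorem \ref{Main} below contains all these assertions, and it determines the domain of absolute convergence exactly.

The proof in \cite{BGZ} cuts $\Qp^{N-3}$ into $2^{N-3}$ sectors and inverts the large coordinates. It then computes six interdependent families of auxiliary integrals, and finally checks that their domains have a common point. Bocardo-Gaspar, Veys and Z\'{u}\~{n}iga-Galindo \cite{BVZ} gave a second proof, based on an embedded resolution of singularities; see also \cite{V-Z}. It covers every local field of characteristic zero, including $\mathbb{R}$ and $\mathbb{C}$, which we do not treat, and it leads to the same inequalities as ours.

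The closest elementary work concerns log-Coulomb gases, that is, the integral of $\prod_{i<j}|y_i-y_j|_p^{s_{ij}}$ over the compact set $\Zp^n$. Sinclair \cite{Sin} and Z\'{u}\~{n}iga-Galindo, Zambrano-Luna and Le\'{o}n-Cardenal \cite{ZZL} obtained recursions for it by sorting the points into residue classes. Webster \cite{Web1}, \cite{Web2} found its exact domain of convergence and a closed formula by summing over chains of partitions, and he did the same on the projective line with the spherical metric. We borrow his notation $e_A$. His formula could replace the auxiliary integrals of \cite{BGZ}, but one would then need both the chains of partitions and a separate treatment of $0$, $1$ and $\infty$.

Here we remove the special role of these three points at the outset. We regard $0,x_2,\ldots,x_{N-2},1$ as $N-1$ points taken up to affine maps. The factor $|0-1|_p=1$ may be given any exponent, and we choose the one that makes the integral invariant under scaling. Then, instead of fixing two points, we may fix the diameter of the configuration. This turns (\ref{Zeta}) into a single integral over a compact set, in which all points play the same role. Reduction modulo $p$ splits the points into smaller clusters, and the same substitution turns each cluster into an integral of the original kind. The resulting recursion has no subtractions, so it remains true when its terms are infinite, and it decides convergence and divergence at once.

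The ingredients are classical. The freedom to change the gauge goes back to Koba and Nielsen \cite{K-N}. It is also related to the description of residues of zeta functions as principal value integrals; see \cite{BSZ} for hyperplane arrangements. Splitting into residue classes is used in \cite{BFOW}, \cite{BGZ}, \cite{Sin}, \cite{ZZL}, \cite{Web2}, and iterating our recursion gives the known sum over trees. What we contribute is the way these ideas are combined, which reduces the whole theorem to one family of integrals and one induction.

Section \ref{Sect2} lists the facts about $\Qp$ that we need. Section \ref{Sect3} contains the proof, followed by some remarks on the sharpness of the statement.

\section{Essential Facts from $p$-Adic Analysis}\label{Sect2}

The following facts are standard; see e.g. \cite{VVZ}.

\subsection{Balls and residue classes}

Let $p$ be a prime. A ball of radius $p^{-m}$ in $\Qp$ is a set $a+p^m\Zp$, and each of its points is a center. The ring $\Zp$ is the disjoint union of $p$ balls of radius $p^{-1}$, the residue classes modulo $p$. Points in different residue classes are at distance $1$.

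\subsection{Integration and affine changes of variables}

The Haar measure $dx$ gives mass $p^{-m}$ to a ball of radius $p^{-m}$. If $y=u+\lambda x$ with $\lambda\neq0$, then $dy=|\lambda|_p\,dx$. For each $r\in p^{\mathbb{Z}}$,
\begin{equation}\label{Sphere}
\int_{|\lambda|_p=r}\frac{d\lambda}{|\lambda|_p}=1-p^{-1}.
\end{equation}
Affine hyperplanes in $\Qp^n$ have measure zero. In every integral, including (\ref{Zeta}), we discard the hyperplanes on which the base of a complex power vanishes.

\section{The $p$-adic String Zeta Functions}\label{Sect3}

Put $V=\{1,\ldots,N-1\}$ and $T=\{2,\ldots,N-2\}$. The coordinates of $\bs\in\mathbb{C}^D$ are indexed by all the pairs in $V$ except $\{1,N-1\}$. We define the missing exponent by
\begin{equation}\label{Missing}
s_{1(N-1)}:=-(N-2)-(\text{the sum of the $D$ coordinates of }\bs).
\end{equation}

\begin{notation}
For a non-empty set $A\subseteq V$, with cardinality $|A|$, and for $\bx=(x_i)_{i\in A}\in\Qp^A$, we write
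\[
F_A(\bx)=\prod_{\substack{i<j\\ i,j\in A}}|x_i-x_j|_p^{s_{ij}},\qquad
\delta(\bx)=\max_{i,j\in A}|x_i-x_j|_p,\qquad
e_A=|A|-1+\sum_{\substack{i<j\\ i,j\in A}}s_{ij}.
\]
Thus (\ref{Missing}) says that $e_V=0$. We denote by $\mathcal{P}(A)$ the family of sets $B\subsetneq A$ with $|B|\geq2$.
\end{notation}

\begin{definition}
For $A\subseteq V$ with $|A|\geq2$, let $X_A=\{\bx\in\Qp^A;\ x_{\min A}=0,\ x_{\max A}=1\}$, with the Haar measure in the $|A|-2$ free coordinates. If $|A|=2$, then $X_A$ is a point of mass $1$. We set
\[
Z_A(\bs)=\int_{X_A}F_A(\bx)\,\delta(\bx)^{-e_A}\,d\bx .
\]
\end{definition}

Since $e_V=0$ and $|x_1-x_{N-1}|_p=1$ on $X_V$, the integral $Z_V(\bs)$ is exactly (\ref{Zeta}):
\[
Z^{(N)}(\bs)=Z_V(\bs).
\]

\begin{remark}\label{Positivity}
For real $\bs$, all the integrands and summands in Lemmas \ref{Gauge} and \ref{Recursion} are positive. By Tonelli's theorem, the computations there are valid in $(0,+\infty]$, with no assumption of convergence. For complex $\bs$, the modulus of each integrand or summand is its value at $\re(\bs)$. Hence $Z_A(\bs)$ converges absolutely if and only if $Z_A(\re(\bs))<\infty$, and in that case Fubini's theorem justifies the same computations. We call $\bs$ \textit{admissible for $A$} if it is real or if $Z_A(\re(\bs))<\infty$.
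\end{remark}

\subsection{Road map of the proof}

Lemma \ref{Gauge} identifies $Z_A$ with an integral over configurations of fixed diameter. Lemma \ref{Recursion} uses this to express $Z_A$ through the $Z_B$ with $B\in\mathcal{P}(A)$. Proposition \ref{Induction} follows by induction, and the main theorem is its case $A=V$.

\subsection{A $p$-adic integral}

\begin{lemma}\label{Gauge}
Let $|A|\geq2$ and let $\bs$ be admissible for $A$. If $U\subset\Qp$ is a ball of radius $p^{-m}$ and $k\geq m$ is an integer, then
\[
\int_{\{\by\in U^A;\ \delta(\by)=p^{-k}\}}F_A(\by)\,d\by=p^{-m}(1-p^{-1})\,p^{-ke_A}Z_A(\bs).
\]
\end{lemma}

\begin{proof}
Put $u=y_{\min A}$ and $\lambda=y_{\max A}-u$, and write $y_i=u+\lambda x_i$ with $\bx\in X_A$. Changing one variable at a time gives $d\by=|\lambda|_p^{|A|-2}\,du\,d\lambda\,d\bx$. Since $F_A(\by)=|\lambda|_p^{e_A-|A|+1}F_A(\bx)$, we get
\[
F_A(\by)\,d\by=|\lambda|_p^{e_A}F_A(\bx)\,du\,\frac{d\lambda}{|\lambda|_p}\,d\bx .
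\]
We have $\delta(\by)=|\lambda|_p\,\delta(\bx)$, and a configuration of diameter $p^{-k}\leq p^{-m}$ lies in $U$ as soon as one of its points does. So the domain of integration becomes
\[
\bx\in X_A,\qquad u\in U,\qquad|\lambda|_p=p^{-k}\delta(\bx)^{-1}.
\]
The integral in $u$ equals $p^{-m}$. By (\ref{Sphere}), the integral in $\lambda$ equals $(1-p^{-1})p^{-ke_A}\delta(\bx)^{-e_A}$.
\end{proof}

\subsection{Computation of $Z_A(\bs)$}

\begin{lemma}\label{Recursion}
Let $|A|\geq2$ and let $\bs$ be admissible for $A$. Then
\begin{equation}\label{Rec}
(1-p^{-1})Z_A(\bs)=\sum_{\pi}c_{|\pi|}\prod_{\substack{B\in\pi\\ |B|\geq2}}\Bigl((1-p^{-1})Z_B(\bs)\sum_{k=1}^{\infty}p^{-ke_B}\Bigr),
\end{equation}
where $\pi$ runs over the partitions of $A$ whose number of blocks satisfies $2\leq|\pi|\leq p$, and $c_n=p^{-n}\,p(p-1)\cdots(p-n+1)$.
\end{lemma}

\begin{proof}
Suppose first that $\bs$ is real. By Lemma \ref{Gauge} with $U=\Zp$ and $k=0$, the left-hand side is the integral of $F_A$ over those $\by\in\Zp^A$ whose coordinates are not all congruent modulo $p$. Group the indices according to the residue class of $y_i$. This writes the domain as a disjoint union of boxes $\prod_{B\in\pi}(U_B)^B$, where $\pi$ is as in the statement and the $U_B$ are distinct residue classes. Each $\pi$ gives $p(p-1)\cdots(p-|\pi|+1)$ boxes.

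On a box, points from different blocks are at distance $1$. Thus $F_A=\prod_{B\in\pi}F_B$, and the integral factors. A block with one element contributes $p^{-1}$. By Lemma \ref{Gauge} with $m=1$, summed over $k\geq1$, a larger block contributes
\[
p^{-1}(1-p^{-1})Z_B(\bs)\sum_{k=1}^{\infty}p^{-ke_B}.
\]
This proves (\ref{Rec}) for real $\bs$. If $Z_A(\re(\bs))<\infty$, the real case shows that all these integrals and series converge absolutely at $\bs$, so the same computation applies.
\end{proof}

\begin{proposition}\label{Induction}
Let $|A|\geq2$. The integral $Z_A(\bs)$ converges absolutely if and only if $\re(e_B)>0$ for all $B\in\mathcal{P}(A)$. On this set it is a polynomial with rational coefficients in the functions $(p^{e_B}-1)^{-1}$, $B\in\mathcal{P}(A)$, of degree at most one in each of them.
\end{proposition}

\begin{proof}
We use induction on $|A|$. If $|A|=2$, then $Z_A=1$ and $\mathcal{P}(A)$ is empty. Let $|A|\geq3$.

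For the first assertion we may assume that $\bs$ is real. All coefficients and factors in (\ref{Rec}) are then positive. Every $B\in\mathcal{P}(A)$ occurs there, because $\{B,A\smallsetminus B\}$ is one of the partitions. So $Z_A(\bs)$ is finite if and only if $e_B>0$ and $Z_B(\bs)<\infty$ for all $B\in\mathcal{P}(A)$. Since $\mathcal{P}(B)\subset\mathcal{P}(A)$, the first group of conditions implies the second by the induction hypothesis.

For the second assertion, substitute $\sum_{k\geq1}p^{-ke_B}=(p^{e_B}-1)^{-1}$ in (\ref{Rec}) and apply the induction hypothesis to each $Z_B$. The bound on the degrees persists because $B\notin\mathcal{P}(B)$ and the blocks of a partition are disjoint.
\end{proof}

\begin{example}
For $N=4$ we have $s_{13}=-2-s_{12}-s_{23}$, and (\ref{Rec}) gives the $p$-adic Veneziano amplitude:
\[
p\,Z^{(4)}(\bs)=p-2+\frac{p-1}{p^{1+s_{12}}-1}+\frac{p-1}{p^{1+s_{23}}-1}+\frac{p-1}{p^{-1-s_{12}-s_{23}}-1}.
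\]
\end{example}

\subsection{Main Theorem}

A set $B\in\mathcal{P}(V)$ contains both, one or none of the indices $1$ and $N-1$. Accordingly it equals $V\smallsetminus J$, $J\cup\{t\}$ or $J$, where $\varnothing\neq J\subseteq T$, $t\in\{1,N-1\}$, and $|J|\geq2$ in the last case. In terms of the $D$ coordinates of $\bs$, and using $e_V=0$ in the first line, we have
\begin{align}
-e_{V\smallsetminus J}&=|J|+\sum_{i\in J}\bigl(s_{1i}+s_{(N-1)i}\bigr)+\sum_{\substack{i<j,\ i,j\in T\\ i\in J\text{ or }j\in J}}s_{ij},\label{E1}\\
e_{J\cup\{t\}}&=|J|+\sum_{i\in J}s_{ti}+\sum_{i<j,\ i,j\in J}s_{ij},\label{E2}\\
e_J&=|J|-1+\sum_{i<j,\ i,j\in J}s_{ij}.\label{E3}
\end{align}
We set
\[
\Omega=\{\bs\in\mathbb{C}^D;\ \re(e_B)>0\text{ for all }B\in\mathcal{P}(V)\}.
\]

\begin{theorem}\label{Main}
(1) The set $\Omega$ is non-empty, open and convex. The integral $Z^{(N)}(\bs)$ converges absolutely if and only if $\bs\in\Omega$, and it is holomorphic on $\Omega$. It continues to $\mathbb{C}^D$ as a rational function of the $p^{-s_{ij}}$, of the form
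\[
Z^{(N)}(\bs)=\frac{Q(\{p^{-s_{ij}}\})}{\prod_{B\in\mathcal{P}(V)}(p^{e_B}-1)},
\]
where $Q$ is a Laurent polynomial with rational coefficients. In particular, the real parts of its poles lie on the finitely many hyperplanes where one of the forms (\ref{E1})--(\ref{E3}) vanishes.

(2) If all $D$ coordinates of $\bs$ have non-negative real part, then the integral $Z^{(N)}(\bs)$ diverges: the modulus of its integrand has integral $+\infty$. In particular, the integral itself equals $+\infty$ when such an $\bs$ is real.
\end{theorem}

\begin{proof}
(1) As a finite intersection of open half-spaces, $\Omega$ is open and convex. Let all $D$ coordinates equal $-2/(N-1)$. Then (\ref{Missing}) gives $s_{1(N-1)}$ the same value, and
\[
e_B=(|B|-1)\Bigl(1-\frac{|B|}{N-1}\Bigr)>0\qquad\text{for all }B\in\mathcal{P}(V).
\]
So $\Omega$ is non-empty. The convergence criterion and the formula follow from Proposition \ref{Induction} with $A=V$, since each $p^{e_B}$ is a Laurent monomial in the $p^{-s_{ij}}$ with a rational coefficient. The denominator can vanish only where some $\re(e_B)=0$. This gives the holomorphy on $\Omega$ and the location of the poles.

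(2) For such $\bs$ the right-hand side of (\ref{E1}) has positive real part, so $\bs\notin\Omega$.
\end{proof}

The proof applies unchanged to any non-Archimedean local field, of any characteristic, with $p$ replaced by the cardinality of the residue field. The remarks below are not part of the proof. They compare Theorem \ref{Main} with the original statement and show that it is sharp.

\begin{remark}
In \cite{BGZ}, the domain $H(\mathbb{C})$ and the polar hyperplanes are given by conditions C1--C6, indexed by families of subsets that are not listed explicitly. Our inequality $\re(e_B)>0$ is C1 in case (\ref{E1}), is C4 with $S=J$ in case (\ref{E2}), and is C2 and C5 in case (\ref{E3}). Conditions C3 and C6 read $1+\re(s_{ij})>0$; they are the instances of (\ref{E2}) and (\ref{E3}) with $|B|=2$. Thus Theorem \ref{Main} is \cite[Theorem 1]{BGZ} with the families made explicit and $H(\mathbb{C})=\Omega$. No other choice of families gives more: $\Omega$ is the whole domain of absolute convergence, and by the next remark no hyperplane can be omitted.
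\end{remark}

\begin{remark}
Every $B\in\mathcal{P}(V)$ gives an actual pole. The analogue over $\mathbb{R}$, and the independence of the inequalities, are proved in \cite{V-Z}. The following argument is suggested by Edmonds' description of the spanning tree polytope \cite{Edm}.

Given a tree with vertex set $V$, put $s_{ij}=-1$ on its edges and $s_{ij}=0$ on all other pairs. Then $e_A+1$ is the number of components of the forest induced on $A$. In particular $e_A\geq0$ and $e_V=0$, so (\ref{Missing}) holds. Let $\bs^\ast$ be the average of these points over the trees that are connected on $B$. For every other $B'\in\mathcal{P}(V)$, one of these trees is disconnected on $B'$. Indeed, if there is some $v\in B\smallsetminus B'$, take the star centered at $v$. If $B\subsetneq B'$, choose $v\notin B'$, take any tree on $B$, and join $v$ to one vertex of $B$ and to all vertices outside $B\cup\{v\}$. Hence at $\bs^\ast$ we have $e_B=0$ and $e_{B'}>0$ for $B'\neq B$.

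The integral is $+\infty$ at $\bs^\ast$. By Fatou's lemma, $Z^{(N)}(\bs)\to+\infty$ as $\bs\to\bs^\ast$ along a real segment in $\Omega$. By Proposition \ref{Induction}, $Z^{(N)}=G_0+G_1/(p^{e_B}-1)$ with $G_0$, $G_1$ holomorphic near $\bs^\ast$. Since $p^{e_B}-1$ vanishes to first order along the segment, $G_1(\bs^\ast)\neq0$. So $Z^{(N)}$ has a simple pole along $e_B=0$.
\end{remark}

\begin{remark}
For non-real $\bs$, divergence to $+\infty$ has to refer to the modulus of the integrand, as it does in part (2). It cannot refer to the limit of the integrals over large balls. For instance, take $p=2$, $N=5$, $s_{42}=s_{43}=0$, $2^{1+s_{12}}=2^{1+s_{13}}=7$ and $2^{1+s_{23}}=-2$. All the real parts are non-negative. The set $\max(|x_2|_2,|x_3|_2)=1$ consists of three residue classes, and the integral over it is $\frac14\bigl(\frac16+\frac16-\frac13\bigr)=0$. By homogeneity, the integral over every ball centered at the origin is $0$.
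\end{remark}

\end{document}
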